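\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Condition}{Condition}
\renewcommand{\theCondition}{\Alph{Condition}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\nor}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}

\begin{document}

\title[Event Complexity of PDMP Samplers]{On the Event Complexity of Piecewise Deterministic Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
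We construct an exact piecewise deterministic sampler on $\R^d$ that moves along straight lines, has $O(d^{1/4})$ events per unit time and converges in $L^2$ at a rate independent of $d$. This holds for a class of smooth targets that includes products and local interactions, and it disproves the conjectured $\sqrt d$ barrier for such samplers. The order $d^{1/4}$ is optimal among straight-line samplers whose speed has a bounded coefficient of variation.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine how many jumps a piecewise deterministic Markov process (PDMP) needs in order to produce a nearly independent sample from a smooth density $\pi\propto e^{-U}$ on $\R^d$. We consider processes whose position moves continuously and, in equilibrium, has law exactly $\pi$ at every time. Their jumps are called events.

The best known examples are the bouncy particle sampler \cite{BVD,PW} and the zig-zag process \cite{BFR}. On product targets the bouncy particle sampler needs of the order of $\sqrt d$ events to decorrelate a single coordinate \cite{DPBD}. For general observables, the $L^2$ estimates in \cite{ADNR,LW} lead to the order $d$. The scaling limits in \cite{BKR} show that the log-density does require this many events, even for a Gaussian target. By comparison, Hamiltonian Monte Carlo needs only $d^{1/4}$ integration steps on product targets \cite{BPRSS}.

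Chevallier \cite{Che} recently proved an $\Omega(\sqrt d)$ lower bound for PDMP samplers whose flow and stationary law factorize over the coordinates. He also gave an algorithm that is empirically faster, at the price of giving up invariance in continuous time. For exact samplers he conjectured that the barrier is universal \cite[Conjecture 1]{Che}. Suppose that
\begin{enumerate}
\item[(i)] the flow and the space of auxiliary variables do not depend on the target;
\item[(ii)] the law of the auxiliary variables given the position $x$ uses only local information on the target at $x$;
\item[(iii)] jumps do not change the position.
\end{enumerate}
The conjecture says that the sampler then needs $\Omega(\sqrt d)$ events per effectively independent sample from $\pi_1^{\otimes d}$, for some reasonable one-dimensional law $\pi_1$.

We give a sampler satisfying (i)--(iii) that needs $O(d^{1/4})$ events, simultaneously for all square integrable observables. The conjecture leaves the word ``reasonable'' unspecified. Our result covers every smooth $\pi_1\propto e^{-\phi}$ for which the derivatives of $\phi$ of orders two to four are bounded and $\liminf_{|s|\to\infty}\operatorname{sign}(s)\phi'(s)>0$. Convexity is not needed, and many targets with dependent coordinates are covered as well. Within the class of straight-line samplers described in Theorem \ref{lower}, the order $d^{1/4}$ cannot be improved.

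The sampler is a bouncy particle sampler in which the velocity at $x$ has covariance $I+d^{-1/2}\nabla U(x)\nabla U(x)^\top$. The following picture explains this choice. A standard Gaussian is concentrated in a shell of radius $\sqrt d$ and width of order one, and the longest chords in that shell have length of order $d^{1/4}$. An isotropic velocity is too close to tangential to cross the shell between two bounces. The right angle is obtained by enlarging the normal component by a factor $d^{1/4}$.

Position dependent velocity laws are familiar from Riemannian Monte Carlo methods \cite{GC} and have been used for PDMPs in \cite{CR}. A rank one correction by the gradient appears in \cite{HGK}, where it is the metric and therefore reduces the normal velocity. Our convergence proof uses the method of Dolbeault, Mouhot and Schmeiser \cite{DMS}, which was adapted to PDMPs in \cite{ADNR}. The new ingredients are a cancellation in the event rate and an elliptic estimate that is uniform in the dimension.

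There are three sections. In the rest of this one we define the process, identify its time reversal and count its events. Section \ref{conv} contains the convergence theorem. In Section \ref{compl} we derive the upper and lower complexity bounds and verify the hypotheses for product targets and local interactions. Condition \ref{A} suffices for the event count and the lower bound, while the convergence theorem also uses Condition \ref{B}.

\subsection{Preliminaries}
Let $U\in C^\infty(\R^d)$. We use the abbreviations
\[
b=\nabla U,\qquad H=\nabla^2U,\qquad w=|b|^2-\Delta U,\qquad \tau=d^{-1/2}.
\]
The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the Frobenius norm of a matrix. The norm $\nor\cdot$ and the inner product $\ip\cdot\cdot$ are those of $L^2(\pi)$, or of $L^2(\mu)$ for the extension $\mu$ of $\pi$ defined below. We write $\pi(f)=\int f\,d\pi$. The adjoint of the gradient is $\nabla^*Y=b\cdot Y-\operatorname{div}Y$. We put
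\[
\cD g=b\cdot\nabla g,\qquad \cD^*g=\nabla^*(gb)=wg-\cD g,\qquad \cB=\nabla^*\nabla=\cD-\Delta .
\]

Fix $K\geq1$. The letters $c,C$ denote positive constants that depend only on $K$ and may change from line to line.

\begin{Condition}\label{A} The target satisfies:
\begin{enumerate}
\item[\rm(A$_1$)] $\Var_\pi f\leq K\nor{\nabla f}^2$ for all locally Lipschitz $f\in L^2(\pi)$;
\item[\rm(A$_2$)] $|H(x)y|\leq K|y|$ for all $x,y\in\R^d$;
\item[\rm(A$_3$)] $|\sum_k y_k\partial_kH(x)|\leq K|y|$ for all $x,y\in\R^d$.
\end{enumerate}
\end{Condition}

\begin{Condition}\label{B}
The function $q=2|H|^2+\Delta^2U$ is $\pi$-integrable and
\[
\pi\big((\pi(q)-q)g^2\big)\leq K\sqrt d\,\big(\nor g^2+\nor{\nabla g}^2\big),\qquad g\in C_c^\infty(\R^d).
\]
\end{Condition}

\begin{remark}
Condition \ref{B} asks that the downward fluctuations of $q$ are on the central limit scale. For a Gaussian target $q$ is constant, so both conditions hold if the covariance has its spectrum in $[1/K,K]$. Further examples are given in Sections \ref{prod} and \ref{local}.
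\end{remark}

We assume Condition \ref{A} from now on. It gives $|H|\leq K\sqrt d$ and, on taking a trace in (A$_3$), $|\nabla\Delta U|\leq K\sqrt d$. A Poincar\'e inequality implies exponential tails \cite[Section 4.4]{BGL}, and $b$ grows at most linearly. This justifies the integrations by parts below.

From $\partial_i\nabla^*Y=\nabla^*\partial_iY+(HY)_i$ we get the standard identity
\begin{equation}\label{bochner}
\nor{\nabla^*Y}^2=\pi\big(\tr[(\nabla Y)^2]+Y\cdot HY\big),
\end{equation}
valid for smooth compactly supported vector fields and for $Y=b$. For $g\in C_c^\infty$, the identity $\pi(|b|^2g^2)=\pi(g^2\Delta U+2g\,b\cdot\nabla g)$ and Young's inequality give
\begin{equation}\label{weight}
\nor{gb}^2\leq 2Kd\nor g^2+4\nor{\nabla g}^2 .
\end{equation}
Finally, with $\bar x$ the mean of $\pi$,
\begin{equation}\label{moments}
\frac dK\leq\nor{x-\bar x}^2\leq Kd,\qquad \frac dK\leq\nor b^2\leq Kd,\qquad \frac d{K^2}\leq\nor w^2\leq 2K^2d .
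\end{equation}
The three upper bounds follow from (A$_1$), from $\nor b^2=\pi(\Delta U)$ and from \eqref{bochner} with $w=\nabla^*b$. The first two lower bounds then follow from $d=\ip{b}{x-\bar x}$. The last one follows from $\nor b^2=\ip w{U-\pi(U)}\leq\sqrt K\nor w\nor b$.

\subsection{The process}
Let
\[
M(x)=I+\tau b(x)b(x)^\top,\qquad m=\det M=1+\tau|b|^2,
\]
and let $\mu$ be the law of $(x,v)\in\R^d\times\R^d$ under which $x\sim\pi$ and, given $x$, $v\sim N(0,M(x))$. Its density is proportional to $e^{-\cE}$, where
\[
\cE(x,v)=U+\tfrac12\log m+\tfrac12|v|^2-\frac{\tau(b\cdot v)^2}{2m}.
\]
Where $b\neq0$ we put $n=b/|b|$ and decompose
\begin{equation}\label{split}
v=p+\sqrt m\,\zeta n,\qquad p\perp n,\quad \zeta\in\R .
\end{equation}
Under $\mu$ and given $x$, the variables $\zeta\sim N(0,1)$ and $p\sim N(0,I-nn^\top)$ are independent. Define
\begin{align}
a_1&=\frac{|b|}{\sqrt m}\,\zeta\,\Theta,\qquad \Theta=1+\tau\big(|b|^2-p\cdot Hp+(1-\zeta^2)\,n\cdot Hn\big),\label{a1}\\
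a_2&=\tau\,(b\cdot Hp)\Big(\frac{1-\zeta^2}{m}-\zeta^2\Big).\label{a2}
\end{align}
Let $J_1$ be the map of $(x,v)$ that changes the sign of $\zeta$, and $J_2$ the map that changes the sign of $p$. Where $b=0$ we put $a_i=0$ and let $J_i$ be the identity.

The process $Z_t=(X_t,V_t)$ follows the flow $\dot x=v$, $\dot v=0$. It jumps from $z$ to $J_iz$ at rate $\lambda_i(z)=\max(a_i(z),0)$, $i=1,2$. In addition, at the times of an independent Poisson process of rate one, the velocity is refreshed by a draw from $N(0,M(X_t))$. Properties (i)--(iii) are evident. Between refreshments $|V_t|$ is constant, and the rates are locally bounded, so there are no explosions.

\begin{Proposition}\label{deriv}
We have $v\cdot\nabla_x\cE=a_1+a_2$.
\end{Proposition}

\begin{proof}
Since $v\cdot\nabla m=2\tau\,b\cdot Hv$,
\[
v\cdot\nabla_x\cE=b\cdot v+\frac{\tau\,b\cdot Hv}{m}-\frac{\tau(b\cdot v)(v\cdot Hv)}{m}+\frac{\tau^2(b\cdot v)^2\,b\cdot Hv}{m^2}.
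\]
This vanishes if $b=0$. Otherwise we insert \eqref{split} and use $\tau|b|^2=m-1$. The first term and the term containing $p\cdot Hp$ add up to $|b|m^{-1/2}\zeta(m-\tau p\cdot Hp)$. The coefficients of $n\cdot Hn$ and of $b\cdot Hp$ are, respectively,
\begin{align*}
\frac{\tau|b|}{\sqrt m}\big(\zeta-m\zeta^3+(m-1)\zeta^3\big)&=\frac{\tau|b|}{\sqrt m}\,\zeta(1-\zeta^2),\\
\tau\Big(\frac1m-2\zeta^2+\frac{m-1}m\zeta^2\Big)&=\tau\Big(\frac{1-\zeta^2}m-\zeta^2\Big).\qedhere
\end{align*}
\end{proof}

\subsection{Stationarity and time reversal}
The jump flux of a reversed stationary PDMP is the original flux with source and destination exchanged \cite{LP}. For our process the exchange amounts to changing the sign of the velocity. We verify this directly on paths, which also proves stationarity.

Let $\iota(x,v)=(x,-v)$, and write $\iota f=f\circ\iota$. Let $P_t$ be the transition semigroup of $Z$. We denote by $\Pi$ the conditional expectation given $x$ under $\mu$, and put $f^\perp=f-\Pi f$.

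\begin{Proposition}\label{rev}
The law $\mu$ is stationary, and $P_t^*=\iota P_t\iota$ on $L^2(\mu)$. The generator $\cL$ of $P_t$ in $L^2(\mu)$ satisfies $\ip{\cL f}f\leq-\nor{f^\perp}^2$ on its domain.
\end{Proposition}

\begin{proof}
First omit the refreshments, and put $\lambda=\lambda_1+\lambda_2$. A path on $[0,T]$ is specified by its starting point $z_0$, its jump times $t_1<\dots<t_k$ and their types $i_1,\dots,i_k$. If $z_0\sim\mu$, the density of these data is a fixed constant times
\begin{equation}\label{path}
\exp\Big(-\cE(z_0)-\int_0^T\lambda(z_t)\,dt\Big)\prod_{j=1}^k\lambda_{i_j}(z_{t_j-}).
\end{equation}
The path $t\mapsto\iota z_{(T-t)-}$ is of the same kind. At time $T-t_j$ it makes a jump of type $i_j$ from the point $\iota J_{i_j}z_{t_j-}$.

Both $\iota$ and $J_i$ preserve $\cE$ and change the sign of $a_i$. By Proposition \ref{deriv},
\[
\lambda_i(\iota J_iz)=\lambda_i(z),\qquad \int_0^T\big(\lambda(z_t)-\lambda(\iota z_t)\big)\,dt=\cE(z_T)-\cE(z_0).
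\]
Thus a path and its reversal have the same weight \eqref{path}. For fixed times and types, the map $z_0\mapsto\iota z_T$ is composed of shears and of orthogonal maps of $v$ at fixed $x$, so it preserves Lebesgue measure. The law of the path is therefore invariant under reversal. In particular $z_T\sim\mu$, and the semigroup $P^0_t$ without refreshments satisfies $(P_t^0)^*=\iota P_t^0\iota$. It is a contraction semigroup on $L^2(\mu)$, and it is strongly continuous because the paths are right-continuous. Let $\cL^0$ be its generator.

Conditioning on the refreshment times writes $P_t$ as an average of products $P^0_{s_0}\Pi P^0_{s_1}\cdots\Pi P^0_{s_k}$, in which $(s_0,\dots,s_k)$ is exchangeable given $k$. Since $\Pi$ preserves $\mu$, is self-adjoint and commutes with $\iota$, the first two claims follow. This expansion is the perturbation series for $\cL=\cL^0+\Pi-I$. The last claim now follows from $\ip{\cL^0f}f\leq0$.
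\end{proof}

\subsection{The number of events}
Let $N_t$ be the number of events in $(0,t]$, refreshments included. In equilibrium $EN_t=rt$, where $r=1+\mu(\lambda_1+\lambda_2)$. The point of the construction is that the two terms of order $d$ in $\Theta$, namely $|b|^2$ and $p\cdot Hp$, cancel up to order $\sqrt d$.

\begin{Theorem}\label{rate}
Under Condition \ref{A} we have $\nor{a_1}\leq Cd^{1/4}$ and $\nor{a_2}\leq C$. In particular $r\leq Cd^{1/4}$.
\end{Theorem}

\begin{proof}
Given $x$, the Gaussian quadratic form $p\cdot Hp$ has mean $\Delta U-n\cdot Hn$. After centring, its $L^4$ norm is at most $C|H|\leq C\sqrt d$. Therefore
\begin{equation}\label{theta}
(\Pi\Theta^4)^{1/4}\leq C(1+\tau|w|),\qquad (\Pi a_2^4)^{1/4}\leq C\tau|b|,
\end{equation}
where the second bound is immediate from \eqref{a2}. Now use $|b|/\sqrt m\leq\tau^{-1/2}=d^{1/4}$, H\"older's inequality given $x$, and \eqref{moments}.
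\end{proof}

\section{Convergence to equilibrium}\label{conv}

In this section we assume both Conditions \ref{A} and \ref{B}.

\subsection{An elliptic estimate}
The diffusion operator associated with the process is
\[
\cA=\nabla^*M\nabla=\cB+\tau\cD^*\cD .
\]
We have to show that $\cA u$ controls each of its two summands, uniformly in $d$. The first step is a coercivity bound in the direction of the gradient.

\begin{Proposition}\label{radial}
For all $g\in C_c^\infty(\R^d)$,
\[
\nor g^2+\tau^2\nor{\cD g}^2\leq C\big(\tau^2\nor{\cD^*g}^2+\tau\nor{\nabla g}^2+\tau\nor g^2\big).
\]
\end{Proposition}

\begin{proof}
We expand the square of $\cD^*g=wg-\cD g$. Since $\ip w{\cD(g^2)}=\pi((w^2-\cD w)g^2)$, we find
\begin{equation}\label{comm}
\nor{\cD^*g}^2=\nor{\cD g}^2+\pi(g^2\cD w).
\end{equation}
Direct differentiation gives
\begin{align*}
\cD w&=2b\cdot Hb-b\cdot\nabla\Delta U,\\
\nabla^*(Hb)&=b\cdot Hb-|H|^2-b\cdot\nabla\Delta U,\\
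\nabla^*(\nabla\Delta U)&=b\cdot\nabla\Delta U-\Delta^2U .
\end{align*}
Hence $\cD w=q+\nabla^*Y$, where $Y=2Hb+\nabla\Delta U$ satisfies $|Y|\leq C(|b|+\sqrt d)$. Integrating this identity and using \eqref{moments}, we get $\pi(q)=\pi(\cD w)=\nor w^2\geq d/K^2$. By Condition \ref{B} and \eqref{weight},
\begin{align*}
\pi(g^2\cD w)&=\pi(qg^2)+2\ip{gY}{\nabla g}\\
&\geq\frac d{K^2}\nor g^2-C\sqrt d\,\big(\nor g^2+\nor{\nabla g}^2\big).
\end{align*}
Insert this into \eqref{comm} and multiply by $\tau^2=1/d$.
\end{proof}

\begin{Proposition}\label{ell}
Let $u\in C_c^\infty(\R^d)$ and $g=\cD u$. Each of the quantities
\[
\nor{\nabla u},\quad\nor{\nabla^2u},\quad\nor{\cB u},\quad\nor g,\quad\sqrt\tau\nor{\nabla g},\quad\tau\nor{\cD g},\quad\tau\nor{wg}
\]
is at most $C\nor{\cA u}$.
\end{Proposition}

\begin{proof}
Put $F=\nor{\cA u}$. Since $\cA u$ has mean zero, (A$_1$) gives
\[
\nor{\nabla u}^2+\tau\nor g^2=\ip u{\cA u}\leq\sqrt K\,\nor{\nabla u}F,
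\]
and therefore
\begin{equation}\label{energy}
\nor{\nabla u}^2+\tau\nor g^2\leq KF^2 .
\end{equation}
Define $S\geq0$ by $S^2=\nor{\cB u}^2+\tau^2\nor{\cD^*g}^2+2\tau\nor{\nabla g}^2$. From \eqref{bochner} with $Y=\nabla u$, Proposition \ref{radial} and \eqref{energy} we obtain
\begin{equation}\label{apriori}
\nor{\nabla^2u}+\nor g+\tau\nor{\cD g}\leq C(S+F).
\end{equation}
As $wg=\cD^*g+\cD g$, it suffices to prove $S\leq CF$.

We have $\cD\cB u=\cB g+\Gamma$ with
\begin{align*}
\Gamma=\Delta\cD u-\cD\Delta u&=2\tr(H\nabla^2u)+\nabla\Delta U\cdot\nabla u\\
&=-2\nabla^*(H\nabla u)+(2Hb-\nabla\Delta U)\cdot\nabla u .
\end{align*}
In the last expression the coefficients of size $\sqrt d$ multiply only first derivatives of $u$. By (A$_2$) and (A$_3$), the Jacobian of $H\nabla u$ has Frobenius norm at most $K(|\nabla^2u|+|\nabla u|)$. We apply \eqref{bochner} to this field and \eqref{weight} to each $\partial_iu$, and get
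\[
\nor\Gamma\leq C\big(\nor{\nabla^2u}+\sqrt d\,\nor{\nabla u}\big).
\]
Since $\ip{\cB u}{\cD^*g}=\nor{\nabla g}^2+\ip\Gamma g$, expanding $F^2=\nor{\cB u+\tau\cD^*g}^2$ yields
\begin{align*}
S^2=F^2-2\tau\ip\Gamma g&\leq F^2+C\big(\tau\nor g\,\nor{\nabla^2u}+\nor{\nabla u}\,\nor g\big)\\
&\leq F^2+CF(S+F).
\end{align*}
In the last step we bounded $\tau\nor g$ and $\nor{\nabla u}$ by \eqref{energy}, and the other two factors by \eqref{apriori}. It follows that $S\leq CF$.
\end{proof}

The operator $\cA$ is essentially self-adjoint on $C_c^\infty$, by the usual cutoff argument. Indeed, suppose that $f\in L^2(\pi)$ solves $(I+\cA)f=0$ weakly. Then $f$ is smooth, and testing against $\chi^2f$ gives
\[
\nor{\chi f}^2\leq\pi(f^2\,\nabla\chi\cdot M\nabla\chi),\qquad \chi\in C_c^\infty .
\]
Take $\chi(x)=\chi_0(x/R)$, where $\chi_0=1$ near the origin. Because $b$ grows at most linearly, $\nabla\chi\cdot M\nabla\chi$ is bounded uniformly in $R\geq1$, and it tends to zero pointwise as $R\to\infty$. Hence $f=0$.

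From now on $\cA$ denotes the closure. It annihilates constants, and by (A$_1$) it is at least $1/K$ on functions of mean zero.

\subsection{The rate of convergence}
We regard functions of $x$ as functions of $(x,v)$.

\begin{Proposition}\label{second}
Every $u$ in the domain of $\cA$ belongs to the domain of $\cL^2$. The function $\cL u$ is odd in $v$, and
\begin{gather*}
\cL^*u=-\cL u,\qquad \nor{\cL u}^2=\ip u{\cA u},\\
\Pi\cL^*\cL u=\cA u,\qquad \nor{\cL^*\cL u}\leq C\nor{\cA u}.
\end{gather*}
\end{Proposition}

\begin{proof}
If $f\in L^2(\mu)$ is smooth and every term on the right of
\begin{equation}\label{gen}
\cL f=v\cdot\nabla_xf+\sum_{i=1}^2\lambda_i\,(f\circ J_i-f)+(\Pi f-f)
\end{equation}
is in $L^2(\mu)$, then $f$ is in the domain of $\cL$ and \eqref{gen} holds. Indeed, in equilibrium the local martingale in Dynkin's formula has integrable variation on bounded intervals, so it is a martingale.

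Let first $u\in C_c^\infty$. Then $\cL u=\psi$, where $\psi=v\cdot\nabla u$, and $\nor\psi^2=\ip u{\cA u}$. Put $F=\nor{\cA u}$, $g=\cD u$ and $Q=\nabla^2u$. We bound the four terms of \eqref{gen} for $f=\psi$ by means of Proposition \ref{ell}. Note first that \eqref{weight} gives
\begin{equation}\label{bu}
\tau\big\lVert\,|b|\,|\nabla u|\,\big\rVert\leq CF .
\end{equation}

\noindent 1) The flow term is $v\cdot Qv$. By the Gaussian moment formula,
\[
\Pi\big[(v\cdot Qv)^2\big]=(\Delta u+\tau\,b\cdot Qb)^2+2\big(|Q|^2+2\tau|Qb|^2+\tau^2(b\cdot Qb)^2\big).
\]
Here $\Delta u=g-\cB u$, $Qb=\nabla g-H\nabla u$ and $b\cdot Qb=\cD g-b\cdot H\nabla u$. Together with \eqref{bu} this shows that $\nor{v\cdot Qv}\leq CF$.

\noindent 2) We have $\psi\circ J_1-\psi=-2\sqrt m\,\zeta\,n\cdot\nabla u$. By \eqref{a1} the first jump term is at most $2\zeta^2|\Theta||g|$ in absolute value. By \eqref{theta} its norm is at most $C(\nor g+\tau\nor{wg})\leq CF$.

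\noindent 3) We have $\psi\circ J_2-\psi=-2p\cdot\nabla u$. By \eqref{theta} and \eqref{bu} the second jump term has norm at most $CF$.

\noindent 4) The refreshment term is $-\psi$, and $\nor\psi\leq CF$ by \eqref{energy}.

Thus $\nor{\cL^2u}\leq C\nor{\cA u}$. Since $\cL$ is closed and $C_c^\infty$ is a core for $\cA$, this bound extends to the domain of $\cA$. So do the oddness of $\cL u$ and the identity $\ip{\cL u}{\cL u'}=\ip{\cA u}{u'}$. From $\cL^*=\iota\cL\iota$ we get $\cL^*u=-\cL u$ and $\cL^*\cL u=-\iota\cL^2u$. Finally, $\ip{\cL^*\cL u}{u'}=\ip{\cA u}{u'}$ for all $u'\in C_c^\infty(\R^d)$, which means that $\Pi\cL^*\cL u=\cA u$.
\end{proof}

\begin{Theorem}\label{main}
Under Conditions \ref{A} and \ref{B} there is a $\kappa>0$, depending only on $K$, such that
\[
\nor{P_tf-\mu(f)}\leq\sqrt3\,e^{-\kappa t}\nor{f-\mu(f)},\qquad f\in L^2(\mu),\ t\geq0 .
\]
\end{Theorem}

\begin{proof}
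We use the modified norm of \cite{DMS}. For $f$ of mean zero and $0<\varepsilon\leq1$, put
\[
u=(I+\cA)^{-1}\Pi f,\qquad \Phi(f)=\tfrac12\nor f^2-\varepsilon\ip f{\cL u}.
\]
The spectral theorem and Proposition \ref{second} give
\[
\nor{\cL u}\leq\tfrac12\nor{\Pi f},\qquad \nor{\cA u}\leq\nor{\Pi f},\qquad \ip{\Pi f}{\cA u}\geq\frac{\nor{\Pi f}^2}{1+K}.
\]
In particular $f\mapsto\cL u$ is a bounded linear map. As $\cL u$ is odd in $v$, we have $\ip f{\cL u}=\ip{f^\perp}{\cL u}$, so that
\[
\tfrac14\nor f^2\leq\Phi(f)\leq\tfrac34\nor f^2 .
\]

Now let $f=P_tf_0$, where $f_0$ has mean zero and lies in the domain of $\cL$. The time derivative of $u$ is $\dot u=(I+\cA)^{-1}\Pi\cL f$. It satisfies
\[
\nor{\cL\dot u}^2\leq\ip{\dot u}{(I+\cA)\dot u}=\ip{\dot u}{\cL f}=-\ip{\cL\dot u}{f^\perp},
\]
and hence $\nor{\cL\dot u}\leq\nor{f^\perp}$. By Propositions \ref{rev} and \ref{second},
\begin{align*}
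\frac d{dt}\Phi(f)&=\ip{\cL f}f-\varepsilon\ip{\Pi f}{\cA u}-\varepsilon\ip{f^\perp}{\cL^*\cL u}-\varepsilon\ip{f^\perp}{\cL\dot u}\\
&\leq-(1-\varepsilon)\nor{f^\perp}^2-\frac\varepsilon{1+K}\nor{\Pi f}^2+C\varepsilon\nor{f^\perp}\nor{\Pi f}.
\end{align*}
If $\varepsilon$ is small enough in terms of $K$, this is at most $-c\nor f^2$, and therefore at most $-c\,\Phi(f)$. Gronwall's inequality and the density of the domain complete the proof.
\end{proof}

\section{Event complexity}\label{compl}

\subsection{The upper bound}
From now on the process is in equilibrium.

\begin{Corollary}\label{upper}
Assume Conditions \ref{A} and \ref{B}. Let $0<\varepsilon<1$ and $T=\kappa^{-1}\log(2/\varepsilon)$. Then $EN_T\leq Cd^{1/4}\log(2/\varepsilon)$, and
\[
|\Corr(f(X_0),g(X_{kT}))|\leq\varepsilon^k,\qquad k\geq1,
\]
for all nonconstant $f,g\in L^2(\pi)$. Moreover, for all $t>0$,
\[
\Var\Big(\frac1t\int_0^tf(X_s)\,ds\Big)\leq\frac{Cd^{1/4}}{EN_t}\,\Var_\pi f .
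\]
\end{Corollary}

\begin{proof}
The first two statements follow from Theorems \ref{rate} and \ref{main}. Integrating the covariance bound shows that the variance is at most $2\sqrt3\,(\kappa t)^{-1}\Var_\pi f$, and $1/t=r/EN_t$.
\end{proof}

\begin{remark}
As in \cite{Che}, the cost is the number of events. One evaluation of the rates takes one gradient and two Hessian--vector products. We do not bound the additional evaluations that a thinning scheme would spend on rejected event times.
\end{remark}

In \cite{Che} effective independence is formalized through distances. Let $\ell=E|X-X'|$, where $X,X'$ are independent with law $\pi$. One asks for random times $t_1<t_2<\dots$, tending to infinity, such that almost surely
\begin{equation}\label{crit}
\lim_{k\to\infty}\frac1k\sum_{j=1}^{k-1}|X_{t_{j+1}}-X_{t_j}|=\ell ,
\end{equation}
and the complexity is $\lim_kN_{t_k}/k$. Exact equality in \eqref{crit} costs at most a logarithmic factor. For the proof, note that \eqref{moments} and (A$_1$) imply
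\begin{equation}\label{ell2}
d/K-K\leq(E|X-\bar x|)^2\leq\ell^2\leq2Kd .
\end{equation}

\begin{Proposition}\label{literal}
Assume Conditions \ref{A} and \ref{B}, and let $d\geq2K^2$. There are times satisfying \eqref{crit} for which $\lim_kN_{t_k}/k\leq Cd^{1/4}\log d$ almost surely.
\end{Proposition}

\begin{proof}
We perturb a regular grid so that the mean distance is at least $\ell$, and then rescale it. Let $G(x)=E[(x-X')/|x-X'|]$. By symmetry $\ell=2\ip G{x-\bar x}$. Since $|G|\leq1$, \eqref{moments} and \eqref{ell2} give $\pi(|G|)\geq\nor G^2\geq c$.

Let $I_t$ be the indicator of $G(X_t)\cdot V_t>0$, and put $Y_t=X_{t+\eta I_t}$ for some $\eta>0$. We have $M\geq I$ and $E|V_0|^2\leq Cd$. Also $X_\eta=X_0+\eta V_0$ outside an event of probability at most $r\eta$. By the Cauchy--Schwarz inequality,
\[
E[G(X_0)\cdot(Y_0-X_0)]\geq c\eta-C\eta\sqrt{dr\eta}.
\]
Choose $\eta$ to be a small constant multiple of $d^{-5/4}$, so that the right side is at least $c\eta/2$. Let $(X_0',Y_0')$ be an independent copy of $(X_0,Y_0)$. Projecting $Y_0-Y_0'$ on the direction of $X_0-X_0'$ gives
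\[
E|Y_0-Y_0'|\geq\ell+2E[G(X_0)\cdot(Y_0-X_0)]\geq\ell\,(1+cd^{-7/4}).
\]

By Crofton's formula, $|x-y|$ is the integral of $(h(x)-h(y))^2$ against a positive measure on the indicator functions $h$ of half-spaces. For $T>\eta$, the Markov property and Theorem \ref{main} bound the covariance of $h(Y_0)$ and $h(Y_T)$ by $\sqrt3e^{-\kappa(T-\eta)}\Var h(Y_0)$. Hence
\[
E|Y_T-Y_0|\geq\big(1-\sqrt3e^{-\kappa(T-\eta)}\big)E|Y_0-Y_0'|\geq\ell
\]
for $T=C\log d$.

For $\theta\in[0,1]$ put $t_k=\theta(kT+\eta I_{\theta kT})$. The process $I_t$ is continuous in $L^2$, because $P_t$ is strongly continuous. By dominated convergence $E|X_{t_1}-X_{t_0}|$ is continuous in $\theta$. It vanishes at $\theta=0$, so it equals $\ell$ for some $\theta\in(0,1]$. Since $Z$ is mixing, the ergodic theorem gives \eqref{crit} and $N_{t_k}/k\to r\theta T$.
\end{proof}

\subsection{The lower bound}
The next result needs neither the Markov property nor locality.

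\begin{Theorem}\label{lower}
Assume Condition \ref{A}, and let $d\geq2K^2$. Let $X$ be any stationary process with marginal $\pi$ and continuous piecewise linear paths. Suppose that its right derivative $V$ satisfies
\begin{equation}\label{speed}
0<E|V_0|^2\leq K(E|V_0|)^2<\infty ,
\end{equation}
and let $r$ be the mean number of changes of velocity per unit time. Then
\[
E|V_0|\leq Cd^{1/4}\,r .
\]
Consequently, if $E|X_T-X_0|\geq\ell/2$, then $rT\geq cd^{1/4}$. If $X$ is ergodic, its complexity in the sense of \eqref{crit} is also at least $cd^{1/4}$.
\end{Theorem}

\begin{proof}
Let $R=E|X_0-\bar x|\leq\sqrt{Kd}$ and $s=2K$. Consider the shell
\[
\Sigma=\{x:\ R-s\leq|x-\bar x|\leq R+s\}.
\]
By (A$_1$) and Chebyshev's inequality, $\pi(\Sigma^c)\leq1/(4K)$. By \eqref{speed} and the Cauchy--Schwarz inequality,
\[
E[|V_0|;X_0\in\Sigma]\geq\tfrac12E|V_0| .
\]
The intersection of a line with $\Sigma$ has length at most
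\[
2\sqrt{(R+s)^2-\max(R-s,0)^2}\leq4\sqrt{s(R+s)}\leq Cd^{1/4}.
\]
The path on $[0,t]$ consists on average of $1+rt$ segments. Its expected length inside $\Sigma$ therefore satisfies
\[
\tfrac t2E|V_0|\leq E\int_0^t|V_{t'}|1_{\{X_{t'}\in\Sigma\}}\,dt'\leq Cd^{1/4}(1+rt).
\]
Letting $t\to\infty$ proves the first claim. The second follows from $E|X_T-X_0|\leq TE|V_0|$ and \eqref{ell2}. In the ergodic case \eqref{crit} forces $\liminf_kt_k/k\geq\ell/E|V_0|$, which gives the third.
\end{proof}

\begin{remark}
Hypothesis \eqref{speed} holds for every sampler of constant speed and for standard Gaussian velocities. It holds for our process too, after enlarging $K$, because $E|V_0|^2\leq d+K\sqrt d$ and $E|V_0|\geq c\sqrt d$. So $d^{1/4}$ is the exact order of the number of events needed for decorrelation in this class. The theorem makes no claim about curved flows.
\end{remark}

\subsection{Product targets}\label{prod}
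We now return to the setting of the conjecture.

\begin{Theorem}\label{product}
Let $\pi_1\propto e^{-\phi}$ with $\phi\in C^\infty(\R)$. Suppose that $\phi''$, $\phi'''$ and $\phi''''$ are bounded and that $\liminf_{|s|\to\infty}\operatorname{sign}(s)\phi'(s)>0$. Then $\pi_1^{\otimes d}$ satisfies Conditions \ref{A} and \ref{B} with $K$ independent of $d$.

In particular, our sampler reduces all correlations below any fixed level with $O(d^{1/4})$ events on average. Its complexity in the sense of \eqref{crit} is $O(d^{1/4}\log d)=o(\sqrt d)$.
\end{Theorem}

\begin{proof}
Since $H=\operatorname{diag}(\phi''(x_i))$, (A$_2$) and (A$_3$) are immediate. The assumption on $\phi'$ implies
\begin{equation}\label{cheeger}
\sup_s\ e^{\phi(s)}\min\Big(\int_{-\infty}^se^{-\phi},\ \int_s^\infty e^{-\phi}\Big)<\infty .
\end{equation}
This is Cheeger's isoperimetric condition on the line, and it implies a Poincar\'e inequality \cite{BH}. The Poincar\'e constant is unchanged under taking powers \cite[Section 4.3]{BGL}, so (A$_1$) holds.

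We have $q(x)=\sum_iq_1(x_i)$, where $q_1=2(\phi'')^2+\phi''''$ is bounded. Put
\[
y(s)=e^{\phi(s)}\int_s^\infty\big(q_1-\pi_1(q_1)\big)e^{-\phi}.
\]
The integral over the whole line vanishes, so $y$ is bounded by \eqref{cheeger}. Also $\phi'y-y'=q_1-\pi_1(q_1)$. Hence $q-\pi(q)=\nabla^*Y$ for the field $Y=(y(x_1),\dots,y(x_d))$, and
\[
\pi\big((\pi(q)-q)g^2\big)=-2\ip{gY}{\nabla g}\leq\sqrt d\,\sup|y|\,\big(\nor g^2+\nor{\nabla g}^2\big).
\]
This is Condition \ref{B}. The remaining statements follow from Corollary \ref{upper} and Proposition \ref{literal}.
\end{proof}

Examples are the Gaussian and logistic laws, and finite Gaussian mixtures with a common variance. By Theorem \ref{lower}, the exponent $1/4$ is optimal for each of these product targets among straight-line samplers satisfying \eqref{speed}.

\subsection{Local interactions}\label{local}
Independence of the coordinates is not needed. Let $U$ be a sum of smooth terms whose derivatives of orders two to five are bounded by a fixed constant. Suppose that each term involves boundedly many coordinates, and that each coordinate occurs in boundedly many terms. Suppose also that
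\[
\operatorname{Ent}_\pi(g^2)\leq2K_0\nor{\nabla g}^2
\]
with $K_0$ independent of $d$. By the Bakry--\'Emery criterion this logarithmic Sobolev inequality holds, for example, if $H\geq I/K_0$ (see \cite[Chapter 5]{BGL}).

The inequality implies (A$_1$). Each index occurs in only boundedly many nonzero derivatives of $U$ of orders two to five. This gives (A$_2$) and (A$_3$), and it shows that the partial derivatives of $q$ are bounded uniformly in $d$. Thus $h=(\pi(q)-q)/\sqrt d$ has mean zero and a Lipschitz constant $K_1$ independent of $d$. The entropy inequality and Herbst's bound $\log\pi(e^h)\leq K_0K_1^2/2$ yield
\[
\pi(hg^2)\leq\operatorname{Ent}_\pi(g^2)+\nor g^2\log\pi(e^h)\leq2K_0\nor{\nabla g}^2+\tfrac12K_0K_1^2\nor g^2 ,
\]
which is Condition \ref{B}. Corollary \ref{upper} and Theorem \ref{lower} therefore give the order $d^{1/4}$ for these targets as well.

\end{document}
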